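\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\F_p}
\newcommand{\K}{\F_{p^2}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}

\title{Congruence Classes in $\F_p^2$: Extremal Sets and Exact Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\equiv3\pmod4$ be prime, let $E\subset\Fp^2$ have $N$ points, and let $\cT_k(E)$ be the set of congruence classes of its $k$-tuples of distinct points. For each $k\geq3$, throughout the range $N^{k-1}\leq p^{2k-3}$, we determine $|\cT_k(E)|/N^{k-1}$ up to a power. Until it saturates, this ratio is polynomially equivalent to the doubling of $E$ under translations or under rotations about a point. We deduce the exact bound
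$|\cT_k(E)|\geq\frac12(N-1)\cdots(N-k+1)$
for large $N$ with $N^{k-1}\leq c_kp^{2k-3}$, in two situations. For every $k\geq3$, triangles included, it holds when $|E-E|>C_kN$, and only regular polygons attain it. For $k$ above an absolute constant it holds for all sets, and the extremal sets are regular polygons, lines, and pairs of parallel lines.
\end{abstract}

\section{Introduction}

Fix a prime $p\equiv3\pmod4$. The distance between $x,y\in\Fp^2$ is $\|x-y\|$, where $\|x\|=x_1^2+x_2^2$, and $\cG$ is the group of affine isometries. Given $E\subset\Fp^2$, let $\cT_k(E)$ be the set of $\cG$-orbits that contain an ordered $k$-tuple of distinct points of $E$. We always put $N=|E|$ and $(a)_j=a(a-1)\cdots(a-j+1)$. Constants implied by $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ are absolute unless a subscript is shown.

How small can $|\cT_k(E)|$ be, and which sets make it small? The whole plane has at most $p^{2k-3}$ classes. Bennett, Hart, Iosevich, Pakianathan and Rudnev \cite{BHIPR} showed that $Cp^{8/5}$ points determine a positive proportion of the triangle classes. For small sets, Pham, Quang-Ham, Senger, Tran and Xue \cite{PQSTX} proved
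\[
 |\cT_3(E)|\gg N^{11/6},\qquad |\cT_4(E)|\gg N^3/\log N\qquad(N\leq p^{3/4}),
\]
and $|\cT_k(E)|\gg_kN^{k-1}$ for $k\geq5$ and $N\leq p^{3(k-2)/(3k-4)}$. They asked what happens beyond these ranges. Lewko \cite{Lewko} and Miao and Xie \cite{MiaoXie} have proved the Szemer\'edi--Trotter theorem over prime fields, and Pham, Shen, Tran and Xue \cite{PSTX} have proved a Guth--Katz bound for fewer than $p^2/6$ lines. Combined with Rudnev's argument \cite{Rudnev}, the latter gives $|\cT_k(E)|\gg_kN^{k-1}$ for all $k\geq3$ when $N\leq p$.

This paper goes beyond the order of magnitude of the minimum. The guiding examples are the sets preserved by a group of $2N$ isometries that acts freely on their triples. Such sets satisfy
\begin{equation}\label{eq:examples}
 |\cT_k(E)|\leq\frac{(N)_k}{2N}=\frac12(N-1)_{k-1}\qquad(k\geq3).
\end{equation}
A full line and a union of two parallel lines have this property. So does a \emph{regular polygon}, that is, an orbit of a group of $N$ rotations about one point.

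In the real plane, Rudnev \cite{Rudnev} deduced $|\cT_3(E)|\gg N^2$ from the work of Guth and Katz \cite{GK}. Mansfield and Passant \cite{MP} showed that a set with $O(N^2)$ triangle classes has large additive energy or a positive proportion of its points on a circle. Epstein, Lott, Miller and Palsson \cite{ELMP} conjectured that regular polygons determine the fewest distinct triangles.

\subsection{Main results}

Let $H_c$ be the group of rotations about $c$. Let $\cH$ consist of the groups $H_c$ and the translation group. Define
\[
 \sigma_H(E)=\frac{\#\{H\text{-orbits meeting }E\times E\}}{N},\qquad
 \sigma(E)=\min_{H\in\cH}\sigma_H(E),\qquad
 \rho=\frac{p^{2k-3}}{N^{k-1}}.
\]
For the translation group, $\sigma_H(E)=|E-E|/N$ is the usual doubling constant. We have $1\leq\sigma(E)\leq N$. Our first theorem says that these two kinds of small doubling, together with the size of the plane, are the only reasons for having few classes.

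\begin{theorem}\label{thm:structure}
For each $k\geq3$ there is $c_k>0$ such that the following holds whenever $N\geq k$. If $\rho\geq1$, then, with $\Lambda=\min\{\sigma(E),\rho\}$,
\[
 N^{k-1}\Lambda^{c_k}\ll_k|\cT_k(E)|\leq2N^{k-1}\Lambda^{k-1}.
\]
If $\rho\leq1$, then $|\cT_k(E)|\asymp_kp^{2k-3}$.
\end{theorem}

In particular $|\cT_k(E)|\gg_k\min\{N^{k-1},p^{2k-3}\}$, and the theorem identifies the sets for which this is tight. The description applies to all of $E$, not just to a large subset, and this allows us to find exact minima.

\begin{theorem}\label{thm:polygon}
For each $k\geq3$ there is $C_k$ such that, if $\min\{N,\rho\}\geq C_k$ and $|E-E|>C_kN$, then
\begin{equation}\label{eq:exact}
 |\cT_k(E)|\geq\frac12(N-1)_{k-1},
\end{equation}
with equality if and only if $E$ is a regular polygon.
\end{theorem}

For triangles the bound is $\binom{N-1}2$. The condition on $E-E$ holds for all large sets with at most $N^{\gamma_k}$ points on each line, for a suitable $\gamma_k>0$. For $k=3,4$ it cannot simply be deleted, since two parallel lines violate \eqref{eq:exact}. Both facts are checked in Section~\ref{sec:sharp}. For larger $k$ no condition on $E-E$ is needed.

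\begin{theorem}\label{thm:exact}
There is an absolute constant $k_0$ with the following property. For each $k\geq k_0$ there is $C_k$ such that \eqref{eq:exact} holds for every $E$ with $\min\{N,\rho\}\geq C_k$. Equality holds if and only if $E$ is a regular polygon, a line, or a union of two parallel lines.
\end{theorem}

Since $|\cT_k(E)|\leq\rho N^{k-1}$, the range $\rho\geq C_k$ is optimal up to the constant. For $k<k_0$, we do not determine the optimal constant among sets of bounded additive doubling; see Section~\ref{sec:open}.

\subsection{Main ideas of the proof}

As in \cite{Rudnev,PQSTX}, we study the overlaps $m_g=|E\cap g^{-1}E|$ of motions $g$.

\emph{Rich motions.} We need to count motions with $m_g\geq t$ for $t$ down to a constant times the mean $N^2/p^2$, which \cite{PSTX} does not cover. We interpolate a polynomial $F(x,y,u)$ on the graphs of these motions, with small degree in the rotation parameter $u$. Separate degree bounds of this kind come from Lewko \cite{Lewko} and are also used in \cite{PSTX}. We then set $u=0$. This decouples $x$ from $y$ and leaves only B\'ezout's theorem in the plane.

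\emph{Structure.} A set with few classes has about $N$ motions of overlap about $N$. By a composition argument of Elekes, used also in \cite{MP}, many of them lie in a translate of an approximate group. We show that this approximate group is close to a member of $\cH$, which gives a large structured subset $E_0\subset E$. Counting tuples with one arbitrary vertex and all the others in $E_0$ then extends the structure to every point of $E$.

\emph{Exact bounds.} In the rotational case, a second circle, or even the centre, already creates too many classes. In the additive case with $k$ large, Kneser's theorem makes $E$ almost invariant under a full line of translations, and we count by rows.

\section{Preliminaries}

\subsection{Rigid motions and overlaps}

Identify $\Fp^2$ with $\K=\Fp(i)$, so that $\|z\|=z\bar z$ with $\bar z=z^p$. The direct motions $g(z)=uz+v$, $u\bar u=1$, form a subgroup $\cG^+$ of index two in $\cG$ and of order $p^2(p+1)$; see \cite[Section~2]{PQSTX}. From now on \emph{motion} means direct motion, and $u$ is its \emph{multiplier}.

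A motion is determined by the images of two distinct points, or by its multiplier and the image of one point. If $u\neq1$, it has exactly one fixed point. The group $H_c$ acts simply transitively on each circle $\|z-c\|=r\neq0$. A circle meets a line or another circle in at most two points.

Write $E_g=E\cap g^{-1}E$, $m_g=|E_g|$, and $R_t=|\{g\in\cG^+:m_g\geq t\}|$. Then $m_{g^{-1}}=m_g$ and
\begin{equation}\label{eq:compose}
 m_{gh^{-1}}\geq|E_g\cap E_h|\geq m_g+m_h-N.
\end{equation}

\subsection{Orbit energy}

Let $D_k$ be the number of $\cG^+$-orbits containing a $k$-tuple of distinct points of $E$. Since $\cG^+$ acts freely on pairs of distinct points, for $k\geq3$ we have
\begin{equation}\label{eq:direct}
 \tfrac12D_k\leq|\cT_k(E)|\leq D_k\leq p^{2k-3},\qquad D_k\geq(N-3)_{k-3}D_3.
\end{equation}
If $\Omega$ is a nonempty set of $k$-tuples of distinct points of $E$, Cauchy--Schwarz gives
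\begin{equation}\label{eq:energy}
 D_k\geq\frac{|\Omega|^2}{|\{(g,T)\in\cG^+\times\Omega:gT\in\Omega\}|};
 \qquad\text{in particular}\quad D_k\geq\frac{(N)_k^2}{\sum_g(m_g)_k}.
\end{equation}
Let $\nu(r)$ count the ordered pairs of $E$ at distance $r\neq0$. The graph of these pairs has no $K_{2,3}$, so $\nu(r)\ll N^{3/2}$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem. Hence
\begin{equation}\label{eq:second}
 \sum_g(m_g)_2=\sum_{r\neq0}\nu(r)^2\ll N^{7/2}.
\end{equation}
A nonzero vector is a difference of two points of a given circle in at most two ways. Therefore
\begin{equation}\label{eq:sidon}
 |Z-Z|\geq\tbinom{|Z|}2\qquad\text{if $Z$ lies on a circle.}
\end{equation}

\subsection{Results from additive combinatorics}

We use the following facts about finite nonempty sets in an abelian group \cite[Chapters~2 and~5]{TaoVu}.
\begin{itemize}
\item Ruzsa's triangle inequality and covering lemma: $|Z||X-X|\leq|X-Z|^2$, and $X$ is covered by at most $|X-Z|/|Z|$ translates of $Z-Z$.
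\item Cauchy--Davenport: $|X+Z|\geq\min\{p,|X|+|Z|-1\}$ in $\Fp$.
\item Kneser: if the $q$-fold sumset $qY$ has trivial stabilizer, then $|qY|>q(|Y|-1)$.
\end{itemize}
We also use Tao's noncommutative Balog--Szemer\'edi--Gowers theorem \cite[Section~5]{Tao}.

\begin{theorem}\label{thm:bsg}
Let $Q\geq2$, and let $S$ be a finite nonempty subset of a group in which $g_1g_2=g_3g_4$ has at least $|S|^3/Q$ solutions with all $g_i\in S$. Then there are a symmetric set $A\ni1$ and an element $g_0$ such that $|A|\leq Q^C|S|$, $|S\cap g_0A|\geq Q^{-C}|S|$, and $A^2$ is covered by at most $Q^C$ left translates of $A$. Here $C$ is absolute.
\end{theorem}

\section{Proof of the main theorems}

\subsection{Rich motions}

Let $\Fb$ be the algebraic closure of $\Fp$. In this subsection we embed the plane in $\Fb^2$ by $z\mapsto(z,\bar z)$. Both coordinates are then injective on $E$, and motions act by
\[
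 g(x_1,x_2)=(ux_1+v,\ u^{-1}x_2+\bar v).
\]
Call $A\subset E$ \emph{$s$-sparse} if each irreducible curve of degree $e$ contains at most $se$ of its points.

\begin{lemma}\label{lem:planar}
Let $A\subset E$ be $s$-sparse, let $f\in\Fb[x_1,x_2]$ be nonzero of degree at most $\Delta<p$, and let $\kappa\geq1$ be an integer. The number of $a\in A$ for which $\tau^\kappa$ divides $f(a_1+\tau,a_2)$ is at most
\[
 \Psi=\Delta+\Delta(\Delta+s)/\kappa.
\]
The same holds for $f(a_1,a_2+\tau)$.
\end{lemma}

\begin{proof}
The factors of $f$ of the form $x_2-b$ vanish at no more than $\Delta$ points of $A$. Discard those points. List the other irreducible factors $f_i$ with multiplicity, and let $d_i=\deg f_i$. Since $d_i<p$, the derivative $\partial_1f_i$ is nonzero and coprime to $f_i$.

Let $o_i(a)$ be the order of $f_i(a_1+\tau,a_2)$ at $\tau=0$. The intersection multiplicity of $f_i$ and $\partial_1f_i$ at $a$ is at least $o_i(a)-1$. B\'ezout's theorem and sparsity give $\sum_ao_i(a)\leq d_i^2+sd_i$. Each remaining point that we count has $\sum_io_i(a)\geq\kappa$, and the bound follows.
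\end{proof}

For a set $S$ of $R\geq1$ motions, write $\mu(x,y)=|\{g\in S:gx=y\}|$.

\begin{lemma}\label{lem:popular}
Let $\kappa\geq1$ be an integer with $\Delta:=\lfloor\sqrt{8R/\kappa}\rfloor<p$. Call $(x,y)$ popular if $\mu(x,y)\geq3\kappa$. Let $A\subset E$ be $s$-sparse, and let $\Psi$ be as above.
\begin{enumerate}
\item[(i)] There are at most $2N\Psi$ popular pairs in $A\times A$.
\item[(ii)] Let $Y$ be the curve defined by an irreducible polynomial $f$. There is an exceptional set of at most $\Delta\deg f$ points of $Y$, independent of $A$, such that every other $x\in E\cap Y$ with $\partial_1f(x)\neq0$ lies in at most $\Psi$ popular pairs $(x,y)$ with $y\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), put $Y=\Fb^2$. In both cases let $P_j$ be the space of functions on $Y$ given by polynomials of degree at most $j$. The increment $\dim P_j-\dim P_{j-1}$ is $j+1$ in (i) and $\min\{j+1,\deg f\}$ in (ii). Hence $\dim P_{2\Delta}\leq4\dim P_\Delta$.

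Consider polynomials $F(x,y,u)$ of degree at most $\Delta$ in $y=(y_1,y_2)$ and less than $\kappa$ in $u$, whose coefficients lie in $P_\Delta$ as functions of $x$. They form a space of dimension
\[
 \kappa\tbinom{\Delta+2}2\dim P_\Delta>4R\dim P_\Delta\geq R\dim P_{2\Delta}.
\]
So some nonzero $F$ satisfies $F(x,gx,u_g)=0$ for all $x\in Y$ and $g\in S$, where $u_g$ is the multiplier. After dividing by a power of $u$, we may assume that $F_0=F(\cdot,\cdot,0)$ is nonzero on $Y\times\Fb^2$.

(i) Let $(x,y)$ be popular. The polynomial
\[
 F(x_1+\alpha,\ x_2+u\beta,\ y_1+u\alpha,\ y_2+\beta,\ u)
\]
vanishes identically in $\alpha,\beta$ when $u$ is the multiplier of some $g\in S$ with $gx=y$. There are at least $3\kappa$ such values. For $i,j<\kappa$, the coefficient of $\alpha^i\beta^j$ has degree less than $3\kappa$ in $u$, so it is zero. Setting $u=0$, we find that the coefficient of $\alpha^i\beta^j$ in $F_0(x_1+\alpha,x_2,y_1,y_2+\beta)$ vanishes for all $i,j<\kappa$.

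Apply Lemma~\ref{lem:planar} to a nonzero coefficient of $F_0$, viewed as a polynomial in $y$. For all but $\Psi$ points $x\in A$, there is $i<\kappa$ such that the coefficient of $\alpha^i$ in $F_0(x_1+\alpha,x_2,y)$ is a nonzero polynomial in $y$. Applying the lemma to that polynomial shows that $x$ has at most $\Psi$ popular partners in $A$.

(ii) The exceptional set consists of the $x\in Y$ with $F_0(x,\cdot)\equiv0$. B\'ezout's theorem bounds its size. At a point $x$ with $\partial_1f(x)\neq0$, the curve has a formal parametrization $(x_1+\phi(\tau),x_2+\tau)$ with $\phi(0)=0$. For a popular pair $(x,y)$, the series
\[
 F\bigl(x_1+\phi(u\beta),\ x_2+u\beta,\ y_1+u\phi(u\beta),\ y_2+\beta,\ u\bigr)
\]
vanishes for at least $3\kappa$ values of $u$. Its coefficient of $\beta^j$ has degree less than $\kappa+2j$ in $u$, and so is zero for $j<\kappa$. Setting $u=0$ shows that $\beta^\kappa$ divides $F_0(x,y_1,y_2+\beta)$. Now apply Lemma~\ref{lem:planar} to $F_0(x,\cdot)$.
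\end{proof}

\begin{proposition}[Rich motions]\label{prop:rich}
If $t\geq\max\{2,200N^2/p^2\}$, then $R_t\ll N(N/t)^{8/3}$.
\end{proposition}

\begin{proof}
For $t\leq N^{1/4}$ this follows from \eqref{eq:second}. For $N^{1/4}\leq t\leq N$ it suffices to prove
\begin{equation}\label{eq:rich}
 R_t\ll N^3/t^2+N^4/t^4.
\end{equation}
By \eqref{eq:second}, we may take $t$ larger than any absolute constant. Let $S=\{g:m_g\geq t\}$ and $R=|S|$. We may also assume $Rt\geq12N^2$. For $j\geq0$ put
\[
 s=2N/\sqrt t,\qquad \kappa_j=2^j\lfloor Rt/(12N^2)\rfloor,\qquad \Delta_j=\lfloor\sqrt{8R/\kappa_j}\rfloor.
\]
Then $\Delta_j\leq2^{-j/2}N\sqrt{192/t}$, so $\Delta_j<p$ and $\sum_j\Delta_j\leq24s$.

Repeatedly remove from $E$ the points of an irreducible curve that contains more than $s$ times its degree of the remaining points. We obtain curves $Y_i=\{f_i=0\}$ of degrees $\delta_i$, none of them a line parallel to an axis, with
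\[
 \delta:=\sum_i\delta_i\leq\sqrt t/2<\min\{s,p\}.
\]
Put $Y=\bigcup Y_i$ and $f=\prod f_i$. The set $E\setminus Y$ is $s$-sparse. Call a point of $Y$ \emph{irregular} if $\partial_1f\,\partial_2f$ vanishes there. This product does not vanish identically on $Y_i$, so $Y_i$ has at most $2\delta\delta_i$ irregular points. They include its intersections with the other components.

Let $A$ consist of $E\setminus Y$, the irregular points of $E\cap Y$, and the points of $E$ in the exceptional sets of Lemma~\ref{lem:popular}(ii), taken for every $Y_i$, every $\kappa_j$, and both $S$ and $S^{-1}$. The curve $Y_i$ contains at most $(2\delta+48s)\delta_i$ points of $A$. Any other irreducible curve of degree $e$ contains at most $(s+\delta)e$. Thus $A$ is $50s$-sparse. Put $W=E\setminus A$.

We have $Rt\leq\sum_{x,y\in E}\mu(x,y)$, and we split this sum into four parts.

Pairs with $\mu<3\kappa_0$ contribute at most $Rt/4$.

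Pairs in $W\times W$ contribute at most $Rt/4+2N^2$. Indeed, $Y$ is smooth at each point of $W$, with tangent not parallel to an axis. A motion multiplies slopes by $u^{-2}$, so at most two motions send $x$ to $y$ and match the tangents. In every other case $x$ is a transversal intersection of $Y$ and $g^{-1}Y$, and each $g$ has at most $\delta^2\leq t/4$ of these.

Pairs with $\mu>2\sqrt R$ contribute at most $2R$. Any two of the sets $\{g\in S:gx=y\}$ share at most one element. So $n=\lceil\sqrt R\rceil$ of these sets would have a union larger than $2n\sqrt R-\binom n2>R$. There are therefore at most $\sqrt R$ of them, and their sizes sum to at most $R+R/2$.

Every remaining pair satisfies $3\kappa_j\leq\mu<6\kappa_j$ for some $j$ with $\kappa_j\leq\sqrt R$. Apply Lemma~\ref{lem:popular}(i) to $A\times A$, and part (ii) to $W\times A$ and, using $S^{-1}$, to $A\times W$. These pairs contribute
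\[
 \ll N\sum_{\kappa_j\leq\sqrt R}\bigl(\kappa_j\Delta_j+\Delta_j(\Delta_j+s)\bigr)\ll N(R^{3/4}+s^2).
\]
Altogether $Rt\ll R+NR^{3/4}+N^3/t$, which gives \eqref{eq:rich}.
\end{proof}

\subsection{Moments and approximate groups}

\begin{lemma}[Moments]\label{lem:moments}
For $k\geq3$ and $0<\lambda\leq1$,
\[
 \sum_{g:\,m_g\leq\lambda N}(m_g)_k\leq\bigl(O(\lambda^{k-8/3})+O_k(1/\rho)\bigr)N^{k+1}.
\]
The first implied constant does not depend on $k$.
\end{lemma}

\begin{proof}
Motions with $m_g<\max\{2,200N^2/p^2\}$ contribute at most $2p^3(200N^2/p^2)^k$. Among the others, $O(N(2^j/\lambda)^{8/3})$ satisfy $2^{-j-1}\lambda N<m_g\leq2^{-j}\lambda N$, by Proposition~\ref{prop:rich}. Sum over $j\geq0$.
\end{proof}

For $V\subset\K$ and a multiplier $u$, put $\omega_V(u)=\max_v|\{z\in V:uz+v\in V\}|$. No element of $uV-V$ has more than $\omega_V(u)$ representations, so
\begin{equation}\label{eq:omega}
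 \omega_V(u)\,|uV-V|\geq|V|^2.
\end{equation}

\begin{lemma}[Rich multipliers]\label{lem:multipliers}
Let $|V|=n$ and $|V-V|\leq Qn$. If $t\geq\max\{2,200Q^2n^2/p^2\}$, then $O(Q^4(n/t)^{5/3})$ multipliers have $\omega_V(u)\geq t$.
\end{lemma}

\begin{proof}
By dyadic summation it is enough to count those with $t\leq\omega_V(u)<2t$. Choose $Z\subset V$ with $|Z|\geq t$ and $uZ+v\subset V$. For $a,b\in V$, the motion $z\mapsto uz+v+ua-b$ sends $Z-a\subset V-V$ into $V-V$. By \eqref{eq:omega}, each such $u$ gives at least $n^2/(2t)$ motions whose overlap for the set $V-V$ is at least $t$. Proposition~\ref{prop:rich}, applied to $V-V$, bounds their total by $O(Qn(Qn/t)^{8/3})$.
\end{proof}

\begin{lemma}\label{lem:approximate}
Let $A\subset\cG^+$ be symmetric with $1\in A$. Suppose that $|A^7|\leq Q|A|$ and $200Q^4|A|\leq p^2$. Then $A$ is covered by $O(Q^6)$ left translates of $A^2\cap H$ for some $H\in\cH$.
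\end{lemma}

\begin{proof}
It suffices to cover $A$ by $O(Q^6)$ left cosets of $H$. Let $U$ be the set of multipliers of $A$. Let $V_j$ be the set of vectors whose translations lie in $A^j$, and put $V=V_2$. Then
\[
 |U||V_6|\leq|A^7|\leq Q|A|\leq Q|U||V|,
\]
so $|V_6|\leq Q|V|$. Conjugating translations by elements of $A$ gives $uV-V\subset V_6$ for $u\in U$. Hence $|V-V|\leq Q|V|$, and $\omega_V(u)\geq|V|/Q$ for $u\in U$ by \eqref{eq:omega}.

If $|V|\geq2Q$, apply Lemma~\ref{lem:multipliers} with $t=|V|/Q$; its hypothesis holds because $|V|\leq Q|A|$. We get $|U|\ll Q^6$, and the translation group works. It also works if $U=\{1\}$.

Otherwise $|V_6|<2Q^2$, and some $a\in A$ has a unique fixed point $c$. We use the standard commutator argument. For $b\in A$, the element $bab^{-1}a^{-1}$ is a translation in $A^4$. Thus $bab^{-1}$, and hence its fixed point $b(c)$, takes fewer than $2Q^2$ values. So $H_c$ works.
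\end{proof}

\subsection{Sets with few classes}

For $H\in\cH$, write $E^*=E\setminus\{c\}$ if $H=H_c$, and $E^*=E$ otherwise. Points of $E^*$ have trivial stabilizer in $H$.

\begin{proposition}\label{prop:inverse}
Let $N\geq k\geq3$ and $M\geq2$. If $D_k\leq MN^{k-1}$, then $\min\{\sigma(E),\rho\}\leq M^{O_k(1)}$.
\end{proposition}

\begin{proof}
Write $X\lesssim Y$ for $X\leq M^{O_k(1)}Y$. Since $\sigma(E)\leq N$, we may assume that $N$ and $\rho$ exceed a sufficiently large power of $M$. The same is then true of $p^2/N=(p\rho)^{1/(k-1)}$. This ensures the size hypotheses whenever we apply Proposition~\ref{prop:rich} or Lemma~\ref{lem:multipliers} with $t\gtrsim N$, and when we apply Lemma~\ref{lem:approximate}.

\emph{Step 1: an approximate group.} By \eqref{eq:energy}, $\sum_g(m_g)_k\gg_kN^{k+1}/M$. By Lemma~\ref{lem:moments}, there is $\lambda\gtrsim1$ such that the symmetric set $S=\{g:m_g>\lambda N\}$ carries half of this sum. Hence $|S|\gtrsim N$. Cauchy--Schwarz gives
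\[
 \sum_{g,h\in S}|E_g\cap E_h|\geq\lambda^2N|S|^2.
\]
By \eqref{eq:compose}, at least $\lambda^2|S|^2/2$ pairs $(g,h)$ have $m_{gh^{-1}}\geq\lambda^2N/2$. Proposition~\ref{prop:rich} gives $|S|\leq R_{\lambda^2N/2}\lesssim N$. So, by Cauchy--Schwarz again, $g_1g_2=g_3g_4$ has $\gtrsim|S|^3$ solutions in $S$. Theorem~\ref{thm:bsg} provides a symmetric set $A\ni1$ with $|A^{12}|\lesssim N$ and $|S\cap g_0A|\gtrsim N$. By Lemma~\ref{lem:approximate}, there are $H\in\cH$ and a motion $h$ such that the symmetric set $B=A^2\cap H$ satisfies
\[
 |B^6|\lesssim N,\qquad|S\cap hB|\gtrsim N.
\]

\emph{Step 2: a structured subset.} There are $\gtrsim N^2$ pairs $(b,x)\in B\times E^*$ with $bx\in h^{-1}E$. Some value $y=bx$ therefore occurs $\gtrsim N$ times, necessarily with distinct $x$. Put $E_0=E\cap By$. Then $|E_0|\gtrsim N$, and $y$ has trivial stabilizer in $H$.

Let $m_g^0=|E_0\cap g^{-1}E_0|$. We claim that, for $x,x'\in E^*$ and $0<\theta\leq1$,
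\begin{equation}\label{eq:pinned}
 \sum_{g:\ gx=x',\ m_g^0\leq\theta N}(m_g^0)_{k-1}\lesssim\bigl(\theta^{1/3}+\rho^{-1}+N^{-1}\bigr)N^{k-1}.
\end{equation}
The sum has at most one term for each multiplier.

Suppose that $H$ is the translation group. Then $|E_0-E_0|\lesssim|E_0|$, so Lemma~\ref{lem:multipliers} applies to $E_0$ with $Q\lesssim1$. Overlaps below its threshold contribute $\lesssim p(N^2/p^2)^{k-1}=N^{k-1}/\rho$. The others contribute $\lesssim\sum_tt^{k-1}(N/t)^{5/3}$, summed over dyadic $t\leq\theta N$. This gives \eqref{eq:pinned}.

Suppose that $H=H_c$. Then $E_0$ lies on a circle about $c$. At most one term has $g\in H_c$, and it is at most $(\theta N)^{k-1}$. The other terms have $m_g^0\leq2$. Each nonzero one sends some $z\in E_0\setminus\{x\}$ to a point of $E_0$ at distance $\|z-x\|$ from $x'$. Since $x'\neq c$, there are at most $2N$ such motions. This proves the claim.

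\emph{Step 3: few unlinked points.} Take $\theta$ with $2<\theta N<|E_0|$. Call $x,x'\in E^*$ \emph{linked} if $gx=x'$ for some $g$ with $m_g^0>\theta N$. This relation is symmetric and reflexive. Let $X$ be a maximal set of pairwise unlinked points.

Apply \eqref{eq:energy} to the tuples of distinct points whose first entry is in $X$ and whose other entries are in $E_0$. There are $\gtrsim|X|N^{k-1}$ of them. For $x\neq x'$ in $X$ use \eqref{eq:pinned}, and for $x=x'$ use it with $1$ in place of $\theta$. Since $D_k\leq MN^{k-1}$, we obtain
\[
 1\lesssim|X|^{-1}+\theta^{1/3}+\rho^{-1}+N^{-1},
\]
uniformly in $\theta$. Taking $\theta$ to be a sufficiently large negative power of $M$ gives $|X|\lesssim1$. By maximality, every point of $E^*$ is linked to a point of $X$.

\emph{Step 4: covering $E$.} If $H=H_c$, a motion with $m_g^0>2$ lies in $H_c$ and maps a point of $By$ into $By$. It therefore lies in $B^2$, and $E^*\subset B^2X$. Hence at most $|X|^2|B^4|+2|X|+1\lesssim N$ orbits of $H$ meet $E\times E$.

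If $H$ is the translation group, let $V=-V$ be the set of translation vectors of $B$. Then $E_0\subset y+V$ and $|6V|\lesssim N$. By Lemma~\ref{lem:multipliers}, the motions with $m_g^0>\theta N$ have $\lesssim1$ multipliers $u$. For each such $u$, choose one such $g$ and put $Z=E_0\cap g^{-1}E_0$. Then $|g^{-1}E_0-Z|\leq|E_0-E_0|\lesssim|Z|$. The covering lemma covers $u^{-1}E_0$ by $\lesssim1$ translates of $Z-Z\subset2V$.

If $x$ is linked to $x'\in X$ by a motion with multiplier $u$, then $x\in E_0+u^{-1}(x'-E_0)$. So $E$ is covered by $\lesssim1$ translates of $3V$, and $|E-E|\lesssim N$. In both cases $\sigma(E)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Lemma~\ref{lem:moments} with $\lambda=1$ and \eqref{eq:energy} give $D_k\gg_k\min\{N^{k-1},p^{2k-3}\}$. With \eqref{eq:direct}, this settles the case $\rho\leq1$. If $\rho\geq1$, put $M=\max\{2,D_k/N^{k-1}\}$. Then $|\cT_k(E)|\gg_kMN^{k-1}$, and $\Lambda\leq M^{O_k(1)}$ by Proposition~\ref{prop:inverse}. This is the lower bound.

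For the upper bound, fix $H\in\cH$ and representatives $x_i$ of the $H$-orbits meeting $E^*$. Let $n_i$ count the points $y$ for which $(x_i,y)$ is $H$-equivalent to a pair in $E\times E$. Then $\sum n_i\leq\sigma_H(E)N$. One of the first two entries of a tuple lies in $E^*$ and can be moved to some $x_i$. Hence
\[
 |\cT_k(E)|\leq2\sum_in_i^{k-1}\leq2(\sigma_H(E)N)^{k-1}.
\]
Finally, $|\cT_k(E)|\leq\rho N^{k-1}$ by \eqref{eq:direct}.
\end{proof}

\subsection{Exact bounds}

The maps $z\mapsto az+b$ with $a\neq0$ normalize $\cG$. We may therefore take any given direction to be horizontal in the original coordinates of $\Fp^2$.

\begin{lemma}\label{lem:curves}
Let $N\geq k$ and $E\subset Y$, where either $Y$ is a circle and $k\geq3$, or $Y$ is a union of two parallel lines and $k\geq5$. Then \eqref{eq:exact} holds. Equality holds if and only if $E$ is a regular polygon in the first case, and one or both of the lines in the second.
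\end{lemma}

\begin{proof}
The group $\Gamma$ of isometries preserving $Y$ is transitive on $Y$, with point stabilizers of order two. We first check that congruent $k$-tuples in $Y$ are $\Gamma$-equivalent. For a circle, this holds because three points determine it. For two lines, three entries lie on one line $\ell$. Two of their images lie on a common line of $Y$, so the isometry sends $\ell$ to that line. If some entry is off $\ell$, the isometry preserves $Y$. Otherwise we compose it, if necessary, with the reflection in the image of $\ell$.

Each class thus contains at most $2N$ tuples of $E$, which proves \eqref{eq:exact}. If equality holds, every $\gamma\in\Gamma$ that sends the first entry of a tuple of $E$ into $E$ sends the whole tuple into $E$. So the stabilizer of $E$ in $\Gamma$ has order $2N$ and contains the stabilizer of each point of $E$. For a circle it contains $N$ rotations, and $E$ is a regular polygon. For two lines, $2N$ divides $|\Gamma|=4p$, so $p\mid N$. The stabilizer then contains the $p$ translations along the lines, and $E$ is a union of lines. The converse follows from \eqref{eq:examples}.
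\end{proof}

For the rest of this subsection, assume that $N$ and $\rho$ are large in terms of $k$, and that $|\cT_k(E)|\leq\frac12(N-1)_{k-1}$. By \eqref{eq:direct},
\begin{equation}\label{eq:few}
 D_k\leq(N-1)_{k-1},\qquad D_3\leq(N-1)(N-2).
\end{equation}
Proposition~\ref{prop:inverse} gives $\sigma(E)\ll_k1$. So either $|E-E|\ll_kN$, or $\sigma_{H_c}(E)\ll_k1$ for some $c$.

\begin{lemma}\label{lem:rotational}
If $\sigma_{H_c}(E)\ll_k1$, then $E$ lies on one circle.
\end{lemma}

\begin{proof}
Suppose that $E^*=E\setminus\{c\}$ meets $m$ circles about $c$, and choose $x_1,\dots,x_m\in E^*$, one on each. The pairs $(x_i,y)$ with $y\in E$ are inequivalent under $H_c$, so $m\ll_k1$.

Suppose that $m\geq2$. Let $\Omega$ consist of the triples $(x_i,y,z)$ of distinct points of $E^*$ with $i\in\{1,2\}$. Consider a motion $g\neq1$ taking one of these triples to another. It sends $x_i$ to some $x_j$, and so cannot fix $c$. Given $i$, $j$ and $y$, there are at most $2m$ choices for $gy$, which determines $g$. There are then at most $2m^2$ choices for $z$. By \eqref{eq:energy}, $D_3\geq2N^2-O_k(N)$, contrary to \eqref{eq:few}.

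Thus $E^*$ lies on a circle $\|z-c\|=r$. Suppose that $c\in E$, put $n=N-1$, and fix $x\in E^*$. The triples $(x,y,z)$ in $E^*$ give $(n-1)(n-2)$ direct classes. Each of the types $(c,x,y)$, $(x,c,y)$ and $(x,y,c)$ gives $n-1$ classes. Two different types can agree only on an equilateral triple, which excludes at most two classes of each type. At most two more of each type are classes of inscribed triples, since a point of the circle is at distance $r$ from at most two others. Hence
\[
 D_3\geq(n-1)(n-2)+3(n-5)=n^2-13>n(n-1),
\]
again contrary to \eqref{eq:few}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
For $C_k$ large, the hypothesis on $E-E$ rules out the first alternative. Apply Lemmas~\ref{lem:rotational} and~\ref{lem:curves}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $k_0\geq5$. By Lemmas~\ref{lem:curves} and~\ref{lem:rotational}, it remains to show that $E$ lies on two parallel lines when $|E-E|\ll_kN$.

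\emph{Step 1: a line of almost symmetries.} Put $\varepsilon=10^{-3}$. Let $\eta\leq1/14$ be an absolute constant, chosen below, and let $S=\{g:m_g>(1-\eta)N\}$. By \eqref{eq:energy} and \eqref{eq:few},
\[
 \sum_g(m_g)_k\geq N(N)_k\geq\tfrac34N^{k+1}.
\]
If $k_0$ is large in terms of $\eta$, Lemma~\ref{lem:moments} bounds the contribution from outside $S$ by $\frac12N^{k+1}$. Hence $|S|\geq N/4$.

By \eqref{eq:compose} and Proposition~\ref{prop:rich}, $|S^7|\leq R_{N/2}\ll N$. Lemma~\ref{lem:approximate} gives $H\in\cH$ with $|S^2\cap H|\geq aN$, where $a>0$ is absolute and independent of $\eta$. If $H=H_c$, the overlaps of these rotations sum to $\gg N^2$. Some point other than $c$ then has $\gg N$ images in $E$, all on one circle. By \eqref{eq:sidon}, this contradicts $|E-E|\ll_kN$.

So $H$ is the translation group. Let $Y\ni0$ be the set of translation vectors of $S^2\cap H$. Choose $q=\lceil4/a\rceil$ and $\eta=\varepsilon/(2q)$. By \eqref{eq:compose}, translations by elements of $qY$ have overlap at least $(1-\varepsilon)N$. The overlaps of all translations sum to $N^2$, so
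\[
 |qY|\leq2N<q(|Y|-1).
\]
By Kneser's theorem, $qY$ has a nontrivial stabilizer. It therefore contains a line through the origin, which we take to be horizontal.

\emph{Step 2: counting by rows.} Let $n_b$ be the number of points of $E$ in the row $\Fp\times\{b\}$. Averaging over horizontal translations gives $\sum_bn_b^2/p\geq(1-\varepsilon)N$, that is, $\sum_bn_b(1-n_b/p)\leq\varepsilon N$. Put $B=\{b:n_b>0.9p\}$ and $j=|B|$. The other rows hold at most $10\varepsilon N$ points, so
\[
 0.99N\leq jp\leq N/0.9.
\]
In particular $1\leq j<p/2$. Suppose, for a contradiction, that $E$ meets at least three rows. We claim that
\begin{equation}\label{eq:rows}
 X=\{(y-x,z-x):x,y,z\in E\}\quad\text{satisfies}\quad|X|\geq2.1j^2p^2.
\end{equation}
Call the pair of vertical coordinates of an element of $X$ its \emph{pattern}. A pattern arising from three rows in $B$, with repetition allowed, has all $p^2$ possible horizontal parts. Put $B_d=B\cap(B-d)$. By Cauchy--Davenport, the number of these patterns is
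\[
 \sum_{d\in B-B}|B-B_d|\geq(2j-1)(j-1)+j^2=3j^2-3j+1.
\]
This proves \eqref{eq:rows} for $j\geq3$.

If $j\leq2$, take an occupied row $b\notin B$. There is $b_0\in B$ with $b_0-b\notin B-B$; for $j=2$ this uses $p>3$. The three orderings of $(b,b_0,b_0)$ give three new patterns, each with at least $0.81p^2$ horizontal parts. Thus $|X|\geq3.43p^2$ for $j=1$ and $|X|\geq9.43p^2$ for $j=2$. This proves \eqref{eq:rows}.

It follows that $|X|\geq2.05N^2$. At most $3|E-E|\ll_kN$ elements of $X$ come from triples with a repeated point. Represent each other element by a triple, and extend it in all possible ways. This gives at least $2.04N^{k-1}$ translation classes of $k$-tuples of distinct points.

\emph{Step 3: rotations identify few of these classes.} Let $B'$ be the set of occupied rows. Each row in $B'-B$ contains at least $0.9p$ points of $E-E$, so $|B'-B|\ll_kj$. By Ruzsa's triangle inequality, $E-E$ lies in a union $\Sigma$ of $O_k(N/p)$ rows.

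A multiplier $u\neq\pm1$ is not in $\Fp$, so it changes the direction of the rows. Hence $|\Sigma\cap u^{-1}\Sigma|\ll_k(N/p)^2$. The number of our translation classes that some such multiplier sends to another is therefore
\[
 \ll_kp\,(N/p)^{2k-2}=N^{k-1}/\rho.
\]
The rest are identified at most in pairs. So $D_k>N^{k-1}$, contrary to \eqref{eq:few}.
\end{proof}

\subsection{The hypothesis of Theorem~\ref{thm:polygon}}\label{sec:sharp}

Suppose that $|E-E|\leq C_kN$, so that $|E+E|\ll_kN$ by Pl\"unnecke's inequality \cite{TaoVu}. The Green--Ruzsa theorem \cite{GreenRuzsa} places $E$ in a set $L+P$ of size $O_k(N)$, where $L$ is a subgroup and $P$ is a proper progression of rank $d\ll_k1$. If $L\neq\{0\}$, then $O_k(N/p)$ lines cover $E$. Otherwise $O_k(N^{1-1/d})$ lines parallel to the longest side of $P$ do. In either case some line contains more than $N^{\gamma_k}$ points of $E$, for a suitable $\gamma_k>0$ and all large $N$. So Theorem~\ref{thm:polygon} applies to all large sets with fewer collinear points, provided that $\rho\geq C_k$.

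Some hypothesis is needed when $k=3$ or $4$. Let $E=\Fp\times\{0,1\}$. Its symmetry group has exactly $\frac12(N-1)_{k-1}$ orbits on $k$-tuples of distinct points. The triples
\[
 \bigl((0,0),(1,0),(0,1)\bigr)\quad\text{and}\quad\bigl((0,0),(0,1),(1,0)\bigr)
\]
lie in different orbits but are congruent. This remains true after appending $(1,1)$ to both. So \eqref{eq:exact} fails for this set, and $k_0\geq5$ is necessary in Theorem~\ref{thm:exact}.

\section{Open questions}\label{sec:open}

\begin{question}
Is $|\cT_3(E)|\geq(\frac12-o(1))N^2$ for all $E$ as $N\to\infty$ with $N=o(p^{3/2})$? Can one take $k_0=5$? By Theorem~\ref{thm:polygon}, only sets with $|E-E|\ll N$ remain to be considered.
\end{question}

\begin{question}
What is the best exponent $c_k$ in Theorem~\ref{thm:structure}?
\end{question}

\end{document}
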